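\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sum}{Sum}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\uf}{\mathcal{UF}}
\newcommand{\fc}{\mathsf{FC}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Ultrapowers, finite coproducts and the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

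\begin{abstract}
Garner showed that the endofunctors of $\Set$ which preserve finite coproducts form a category equivalent to $[\uf,\Set]$, where $\uf$ is the category of ultrafilters, and that ultrapowers correspond to representables. We give a short proof which starts from the ultrapowers. The Yoneda lemma, applied once in each variable of $Y^\U$, yields an adjunction between $[\uf,\Set]$ and the category of all endofunctors. Its left adjoint visibly reflects isomorphisms, and the theorem comes down to checking that certain subsets of a set partition it. B\"orger's theorem, on which the original proof rests, becomes a corollary. The argument also gives Garner's extensions to functors from an extensive category to a locally connected topos.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Ultrapowers} are a basic tool of model theory, set theory and nonstandard analysis. The ultrapower $Y^\U$ of a set $Y$ by an ultrafilter $\U$ is functorial in both arguments: covariantly in $Y$, and contravariantly in $\U$ with respect to the category of ultrafilters $\uf$ studied by Koubek and Reiterman~\cite{KR} and by Blass~\cite{BlassThesis}. As a functor of $Y$, it preserves finite coproducts. Garner~\cite[Theorem~13 and Corollary~14]{Garner} discovered that ultrapowers account for all functors with this property, in the following sense.

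\begin{Thm*}
Let $\fc(\Set,\Set)$ be the category of those endofunctors of $\Set$ which preserve finite coproducts. There is an equivalence $[\uf,\Set]\simeq\fc(\Set,\Set)$ taking each representable $\uf(\U,-)$ to the ultrapower functor $(-)^\U$.
\end{Thm*}

The purpose of this paper is to give a simpler proof of this result, which appears as Theorem~\ref{thm:main} below.

The proof in~\cite{Garner}, which is the only earlier one we know, has four stages. The first is B\"orger's theorem~\cite{Borger} that the ultrafilter functor $\beta$ is terminal in $\fc(\Set,\Set)$. The second identifies $\fc(\Set,\Set)$ with the part of the slice $[\Set,\Set]/\beta$ on which the naturality squares at monomorphisms are pullbacks. The third rewrites this slice as a functor category on the category of elements of $\beta$. The fourth uses a calculus of fractions to present $\uf$ as a localisation of that category of elements. The ultrapowers are then identified by a further calculation. Lenke, Milius, Urbat and Wittrock~\cite{LMUW} have recently reproved B\"orger's theorem using codensity, but this concerns only the first stage.

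We do without all four stages. By its definition, $Y^\U$ is a colimit of representables as a functor of $Y$, and a coproduct of representables as a functor of $\U$. The Yoneda lemma turns these two facts into an adjunction
\[
L\dashv R\colon[\Set,\Set]\to[\uf,\Set],
\]
and so takes care of every question of functoriality and naturality. Since $L$ is given by a coproduct of all the values of its argument, it reflects isomorphisms, and the unit needs no separate calculation. What is left is to show that the counit is bijective at a functor $F\in\fc(\Set,\Set)$ and a set $Y$. This is a statement about subsets of the single set $FY$, and takes a few lines.

The ingredients have earlier sources. The adjunction is an instance of Kan's construction~\cite{Kan}. The filter attached to an element of a set functor goes back to Trnkov\'a~\cite{Trnkova}, and the observation that it is an ultrafilter when finite coproducts are preserved is also the first step in B\"orger's proof. Blass~\cite{BlassExact} analysed left exact functors by mapping reduced powers into them, a method extended by Ad\'amek, Koubek and Trnkov\'a~\cite{AKT}. The formulae for the two directions of the equivalence are Garner's, and our Lemma~\ref{lem:germs}(ii) is the calculation by which he identifies the ultrapowers. Our contribution is to see that this calculation, if placed first, makes the rest of the machinery unnecessary.

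Garner generalises his theorem twice~\cite[Theorems~22 and~26]{Garner}, and we recover both results. The first replaces the domain by an \emph{extensive} category $\C$, with its own category of ultrafilters $\uf_\C$. It is Theorem~\ref{thm:domain} below, and has the same proof as the main theorem.

\begin{Thm*}
For every extensive category $\C$ there is an equivalence $[\uf_\C,\Set]\simeq\fc(\C,\Set)$.
\end{Thm*}

The second replaces the codomain as well. We deduce it in Theorem~\ref{thm:codomain}, under a somewhat weaker hypothesis, by mapping out of connected objects.

\begin{Thm*}
For every extensive category $\C$ and every locally connected Grothendieck topos $\E$ there is an equivalence $[\uf_\C,\E]\simeq\fc(\C,\E)$.
\end{Thm*}

We do not revisit the applications of these equivalences in~\cite{Garner}, such as the construction of locally connected classifying toposes. No result of that paper is used in our proofs.

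\section{Background}

Categories are locally small, except for functor categories, which may be formed in a larger universe. We write $\fc(\C,\E)$ for the full subcategory of $[\C,\E]$ on the functors preserving finite coproducts.

\subsection{Ultrafilters and ultrapowers}

We begin by fixing terminology.

\begin{Defn}\label{def:uf}
An \emph{ultrafilter} on a set $X$ is a collection $\U$ of subsets of $X$ which is upward closed, is closed under binary intersections, and contains exactly one of each pair of complementary subsets. The ultrafilters on $X$ form a set $\beta X$.
\end{Defn}

By the last condition, an ultrafilter on $X$ which is contained in another is equal to it. We regard $\U$ as a poset under inclusion, with top element $X$.

\begin{Defn}\label{def:germ}
A \emph{germ} from $\U$ to a set $Y$ is an equivalence class of functions $f\colon U\to Y$ with $U\in\U$, where two functions are identified if they agree on some member of $\U$. The \emph{ultrapower} $Y^\U$ is the set of these germs.
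\end{Defn}

\subsection{The category of ultrafilters}

A germ $f\in Y^\U$ determines an ultrafilter $f_!\U=\{V\subseteq Y: f^{-1}V\in\U\}$ on $Y$.

\begin{Defn}\label{def:cat}
The objects of $\uf$ are the pairs $(X,\U)$ with $\U\in\beta X$, which we denote simply by $\U$. A map from $\U\in\beta X$ to $\V\in\beta Y$ is a germ $f\in Y^\U$ with $f_!\U=\V$. Maps compose as partial functions.
\end{Defn}

Germs can be precomposed with maps of $\uf$ and postcomposed with functions, so that $(\U,Y)\mapsto Y^\U$ is a functor $\uf^{\mathrm{op}}\times\Set\to\Set$. We need three facts about it.

\begin{Lemma}\label{lem:germs}\leavevmode
\begin{enumerate}
\item For each $\U$, we have $(-)^\U=\colim_{U\in\U^{\mathrm{op}}}\Set(U,-)$.
\item For each $Y$, we have $Y^{(-)}=\sum_{\V\in\beta Y}\uf(-,\V)$.
\item Each $(-)^\U$ preserves finite coproducts.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) restates Definition~\ref{def:germ}. For (ii), a germ $f\in Y^\U$ is a map $\U\to\V$ for exactly one $\V\in\beta Y$, namely $f_!\U$, and precomposing a map does not change its codomain. For (iii), no member of $\U$ maps to the empty set. Given $f\colon U\to Y_1+Y_2$ with $U\in\U$, exactly one $f^{-1}Y_i$ lies in $\U$. The germ of $f$ factors through that $Y_i$ and not the other, and does so uniquely because coprojections are monic.
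\end{proof}

\section{The main theorem}\label{sec:main}

In this section we construct the adjunction, and then show that it restricts to the required equivalence.

\subsection{The adjunction}

For arbitrary functors $B\colon\uf\to\Set$ and $F\colon\Set\to\Set$, put
\begin{equation}\label{eq:LR}
LB(Y)=\sum_{\V\in\beta Y}B\V
\qquad\text{and}\qquad
RF(\U)=\lim_{U\in\U}FU .
\end{equation}

\begin{Prop}\label{prop:adj}
These formulae underlie an adjunction $L\dashv R\colon[\Set,\Set]\to[\uf,\Set]$, in which $(L\theta)_Y=\sum_{\V\in\beta Y}\theta_\V$ for each $\theta\colon B\Rightarrow B'$. The counit
\[
\varepsilon_{F,Y}\colon\sum_{\V\in\beta Y}\ \lim_{V\in\V}FV\longrightarrow FY
\]
is given on each summand by the limit projection at $V=Y$.
\end{Prop}

\begin{proof}
Write $\Nat_\U$ and $\Nat_Y$ for the families natural in the indicated variable. The Yoneda lemma, together with parts (ii) and (i) of Lemma~\ref{lem:germs} respectively, gives bijections
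\begin{align}
\Set(LB(Y),S)&\cong\textstyle\prod_{\V\in\beta Y}\Set(B\V,S)\cong\Nat_\U\bigl(Y^\U,\Set(B\U,S)\bigr),\label{eq:L}\\
\Set(S,RF(\U))&\cong\textstyle\lim_{U\in\U}\Set(S,FU)\cong\Nat_Y\bigl(Y^\U,\Set(S,FY)\bigr),\label{eq:R}
\end{align}
natural in $S$. The right-hand sides are functorial in $(B,Y)$ and in $(F,\U)$. So there is a unique way to make $L$ and $R$ into functors for which the bijections are natural in every variable, and~\eqref{eq:L} gives the stated formula for $L\theta$.

Now take $S=FY$ in~\eqref{eq:L} and $S=B\U$ in~\eqref{eq:R}. By the naturality just arranged, transformations $LB\Rightarrow F$ and transformations $B\Rightarrow RF$ both correspond to families of functions
\[
\varphi_{\U,Y}\colon Y^\U\to\Set(B\U,FY)
\]
natural in $\U$ and $Y$. This is the adjunction.

The identity of $RF$ corresponds to the family $\varphi$ which takes the germ of $f\colon U\to Y$ to the projection $RF(\U)\to FU$ followed by $Ff$. The restriction of $\varepsilon_{F,Y}$ to the summand at $\V$ is the value of $\varphi_{\V,Y}$ at the germ of $1_Y$, which is the projection $RF(\V)\to FY$.
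\end{proof}

\subsection{The main theorem}

The following lemma is the only place where we analyse a functor that preserves finite coproducts.

\begin{Lemma}\label{lem:counit}
If $F$ preserves finite coproducts, then each $\varepsilon_{F,Y}$ is bijective.
\end{Lemma}

\begin{proof}
Inclusions of subsets are coprojections, so $F$ sends them to injections. We may thus regard $FV$ as a subset of $FY$ for each $V\subseteq Y$, and then $RF(\V)=\bigcap_{V\in\V}FV$. We must show that each $y\in FY$ lies in exactly one of these intersections.

Let $\tau=\{V\subseteq Y:y\in FV\}$. This is upward closed, and it contains exactly one of $V$ and $Y\setminus V$ since $FY=FV+F(Y\setminus V)$. If $U,V\in\tau$, then $y$ lies in $FU=F(U\cap V)+F(U\setminus V)$ but not in $F(U\setminus V)\subseteq F(Y\setminus V)$, whence $U\cap V\in\tau$. So $\tau$ is an ultrafilter. Finally, $y\in RF(\V)$ says that $\V\subseteq\tau$, that is, $\V=\tau$.
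\end{proof}

\begin{Thm}\label{thm:main}
The functors $L$ and $R$ restrict to an equivalence $[\uf,\Set]\simeq\fc(\Set,\Set)$, under which $\uf(\U,-)$ corresponds to $(-)^\U$.
\end{Thm}

\begin{proof}
If $Y=\sum_iY_i$ is a finite coproduct, then $Y^{(-)}=\sum_iY_i^{(-)}$ by Lemma~\ref{lem:germs}(iii). So by~\eqref{eq:L}, the canonical map $\Set(LB(Y),S)\to\prod_i\Set(LB(Y_i),S)$ is bijective for all $S$. Thus every $LB$ preserves finite coproducts.

The adjunction therefore restricts to $\fc(\Set,\Set)$, where its counit is invertible by Lemma~\ref{lem:counit}. If $\eta$ is the unit, the triangle identity $\varepsilon_{LB}\circ L\eta_B=1$ shows that $L\eta_B$ is invertible. Its component at $Y$ is the coproduct of the functions $(\eta_B)_\V$ for $\V\in\beta Y$, so each of these is bijective. Hence $\eta$ is invertible too, and we have an equivalence.

Lastly, the adjunction and~\eqref{eq:R} with $S=1$ give bijections
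\[
\Nat\bigl(L(\uf(\U,-)),F\bigr)\cong RF(\U)\cong\Nat\bigl((-)^\U,F\bigr)
\]
natural in $F$ and $\U$, so that $L(\uf(\U,-))\cong(-)^\U$.
\end{proof}

\subsection{Relation to the theorems of Garner and B\"orger}

The proof did not need the actions of $LB$ and $RF$ on maps, but they can be read off by evaluating~\eqref{eq:L} and~\eqref{eq:R} at germs of identities. For $g\colon Y\to Z$, the function $LB(g)$ sends the summand $B\V$ to the summand $B(g_!\V)$ by the $B$-image of the germ of $g$. For $F\in\fc(\Set,\Set)$, the function $RF(\U)\to RF(f_!\U)$ induced by the germ of $f\colon U\to Y$ is the restriction of $Ff$. So our equivalence is the same as that of~\cite{Garner}, where $LB$ and $RF$ are written $\int\!B$ and $\tilde F$.

In particular, $L$ sends the terminal functor to the ultrafilter functor $\beta$. Together with Proposition~\ref{prop:adj} and Theorem~\ref{thm:main}, this gives the following, whose first assertion is B\"orger's~\cite[Theorem~2.1]{Borger}.

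\begin{Cor}
The functor $\beta$ is terminal in $\fc(\Set,\Set)$. Moreover, $\fc(\Set,\Set)$ is coreflective in $[\Set,\Set]$, and the coreflection of $F$ is given by $Y\mapsto\sum_{\V\in\beta Y}\lim_{V\in\V}FV$.\qed
\end{Cor}

\section{First generalisation}

We now change the domain category. A category $\C$ with finite coproducts is \emph{extensive}~\cite{CLW} if pullbacks along coprojections exist, and finite coproducts are disjoint and stable under pullback. Disjointness means that coprojections are monic and that distinct coprojections have initial intersection. Stability includes the nullary case, so that any object with a map to $0$ is initial.

A \emph{summand} of $X\in\C$ is a subobject represented by a coprojection. The summands form a set $\Sum(X)$, since a summand can be recovered from the map $X\to X+X$ that sends it to the first copy and its complement to the second. They behave like subsets, for the following standard reason. Given finitely many summands, we may intersect them and their complements in all possible ways. By stability this yields a decomposition $X=X_1+\dots+X_n$ in which each given summand is $\sum_{i\in I}X_i$ for some $I\subseteq\{1,\dots,n\}$. By stability and disjointness, $I\mapsto\sum_{i\in I}X_i$ takes intersections, unions and complements to meets, joins and complements. Hence $\Sum(X)$ is a Boolean algebra, pullback along any map is a Boolean homomorphism, and the summands of a summand $U$ are the summands of $X$ below $U$.

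Definitions~\ref{def:uf}--\ref{def:cat} therefore make sense with objects, summands and maps of $\C$ in place of sets, subsets and functions. They give a set $\beta X$ of ultrafilters on each $X\in\C$, a category $\uf_\C$, and a functor of germs $(\U,Y)\mapsto Y^\U$ from $\uf_\C^{\mathrm{op}}\times\C$ to $\Set$. The functor $(-)^\U$ is called an \emph{ultrahom functor} in~\cite{Garner}.

\begin{Thm}\label{thm:domain}
If $\C$ is extensive, the formulae~\eqref{eq:LR} give an equivalence $[\uf_\C,\Set]\simeq\fc(\C,\Set)$, under which $\uf_\C(\U,-)$ corresponds to $\colim_{U\in\U^{\mathrm{op}}}\C(U,-)$.
\end{Thm}

\begin{proof}
Parts (i) and (ii) of Lemma~\ref{lem:germs} again restate the definitions. The proof of (iii) also stands: a member of $\U$ is not initial and so has no map to $0$, a map $f\colon U\to Y_1+Y_2$ decomposes $U$ as $f^{-1}Y_1+f^{-1}Y_2$, and coprojections are monic. Beyond that lemma, Section~\ref{sec:main} uses only two facts about the domain category, both in Lemma~\ref{lem:counit}: inclusions between summands are coprojections, and $U=(U\cap V)+(U\setminus V)$ for summands $U$ and $V$. These hold in $\C$, so the proofs of Proposition~\ref{prop:adj}, Lemma~\ref{lem:counit} and Theorem~\ref{thm:main} apply unchanged.
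\end{proof}

For example, if $\C=\Set^X$, then an ultrafilter $\U$ on the terminal object is an ultrafilter on the set $X$, and $(-)^\U$ is the ultraproduct functor $\Set^X\to\Set$.

\section{Second generalisation}

Finally, we change the codomain category.

\begin{Defn}
Let $\E$ have small coproducts. An object $K$ is \emph{connected} if $\E(K,-)$ preserves small coproducts. We say that $\E$ has \emph{enough connected objects} if the functors $\E(K,-)$ with $K$ connected jointly reflect isomorphisms.
\end{Defn}

A Grothendieck topos $\E$ has small limits, and has small coproducts which are disjoint and stable under pullback. It is \emph{locally connected} if the functor $\Delta\colon\Set\to\E$ given by $\Delta J=\sum_{j\in J}1$ has a left adjoint $\pi_0$. The next lemma is well known (see~\cite{BP}); we include a proof for completeness.

\begin{Lemma}\label{lem:lc}
A locally connected Grothendieck topos has enough connected objects.
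\end{Lemma}

\begin{proof}
An object $A$ is the coproduct of the fibres $A_i$ of the unit $A\to\Delta\pi_0A$, where $i\in\pi_0A$. As $\pi_0$ is a left adjoint, $\pi_0A=\sum_i\pi_0A_i$. The coprojection $\pi_0A_i\to\pi_0A$ is the transpose of $A_i\to\Delta\{i\}\to\Delta\pi_0A$, and so lands in $\{i\}$. Thus each $\pi_0A_i$ is a singleton, and $\E(A_i,\Delta J)\cong J$ naturally in $J$.

Any coproduct $\sum_{j\in J}E_j$ maps to $\Delta J$ with fibres $E_j$. Since $\E(A_i,-)$ preserves pullbacks, $\E(A_i,\sum_jE_j)$ maps to $J$ with fibres $\E(A_i,E_j)$. So $A_i$ is connected. If now $\E(K,h)$ is bijective for all connected $K$, then $\E(A,h)\cong\prod_i\E(A_i,h)$ is bijective for all $A$, and so $h$ is invertible.
\end{proof}

\begin{Thm}\label{thm:codomain}
Let $\C$ be extensive, and let $\E$ have small limits, small coproducts and enough connected objects. Then the formulae~\eqref{eq:LR} give an equivalence $[\uf_\C,\E]\simeq\fc(\C,\E)$. In particular, this holds when $\E$ is a locally connected Grothendieck topos.
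\end{Thm}

\begin{proof}
The bijections~\eqref{eq:L} and~\eqref{eq:R} use only the universal properties of coproducts and limits, so they hold for $\E$-valued $B$ and $F$, with $S\in\E$ and with hom-sets taken in $\E$. As before, they give an adjunction $L\dashv R\colon[\C,\E]\to[\uf_\C,\E]$ with the same descriptions of $L\theta$ and $\varepsilon$, and they show that $L$ takes values in $\fc(\C,\E)$.

Let $H=\E(K,-)$ with $K$ connected, so that $H$ preserves small limits and coproducts. If $F\in\fc(\C,\E)$, then $HF\in\fc(\C,\Set)$, and $H(\varepsilon_{F,Y})$ is isomorphic to $\varepsilon_{HF,Y}$, which is bijective by Theorem~\ref{thm:domain}. Since the functors $H$ jointly reflect isomorphisms, $\varepsilon_F$ is invertible.

By the triangle identity, each $(L\eta_B)_Y=\sum_\V(\eta_B)_\V$ is then invertible. Applying $H$, we find that each $H((\eta_B)_\V)$ is bijective, and so $\eta_B$ is invertible. This gives the equivalence, and the last assertion follows from Lemma~\ref{lem:lc}.
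\end{proof}

\begin{Rk}
When $\E$ is a topos and $F\in\fc(\C,\E)$, the maps $FU\to FX$ for $U\in\Sum(X)$ are coprojections and hence monic. So $RF(\U)$ is the intersection of the subobjects $FU$ with $U\in\U$, as in~\cite[Theorem~26]{Garner}. Theorem~\ref{thm:codomain} also covers codomains which are not toposes, such as the categories of posets and of small categories, since in these every object is a coproduct of connected ones.
\end{Rk}

\begin{thebibliography}{99}

\bibitem{AKT}
J.~Ad\'amek, V.~Koubek and V.~Trnkov\'a, \emph{How large are left exact functors?}, Theory Appl. Categ. \textbf{8} (2001), 377--390.

\bibitem{BP}
M.~Barr and R.~Par\'e, \emph{Molecular toposes}, J. Pure Appl. Algebra \textbf{17} (1980), 127--152.

\bibitem{BlassThesis}
A.~Blass, \emph{Orderings of ultrafilters}, PhD thesis, Harvard University, 1970.

\bibitem{BlassExact}
A.~Blass, \emph{Exact functors and measurable cardinals}, Pacific J. Math. \textbf{63} (1976), 335--346.

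\bibitem{Borger}
R.~B\"orger, \emph{Coproducts and ultrafilters}, J. Pure Appl. Algebra \textbf{46} (1987), 35--47.

\bibitem{CLW}
A.~Carboni, S.~Lack and R.~F.~C. Walters, \emph{Introduction to extensive and distributive categories}, J. Pure Appl. Algebra \textbf{84} (1993), 145--158.

\bibitem{Garner}
R.~Garner, \emph{Ultrafilters, finite coproducts and locally connected classifying toposes}, Ann. Pure Appl. Logic \textbf{171} (2020), 102831; arXiv:1808.08687. Numbering follows the latest arXiv version.

\bibitem{Kan}
D.~M. Kan, \emph{Adjoint functors}, Trans. Amer. Math. Soc. \textbf{87} (1958), 294--329.

\bibitem{KR}
V.~Koubek and J.~Reiterman, \emph{On the category of filters}, Comment. Math. Univ. Carolinae \textbf{11} (1970), 19--29.

\bibitem{LMUW}
F.~Lenke, S.~Milius, H.~Urbat and N.~Wittrock, \emph{Codensity monads via density and duality}, arXiv:2509.26197.

\bibitem{Trnkova}
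V.~Trnkov\'a, \emph{On descriptive classification of set-functors~I}, Comment. Math. Univ. Carolinae \textbf{12} (1971), 143--174.

\end{thebibliography}

\end{document}
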